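\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Bi-lattices and the irrationality of basic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Heine's series ${}_2\phi_1(a,b;c;q,z)$ and the series ${}_3\phi_2(a,b,e;c,d;q,cd/abe)$ when $1/q$ is an integer
and the other parameters are arbitrary rational numbers. We prove that two contiguous values are linearly independent over $\mathbb{Q}$,
unless the series terminate or the recurrence between contiguous values degenerates. It follows that Heine's continued fraction,
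Fine's function and the product in the $q$-Gauss sum are irrational outside explicit degenerate cases. The proof represents a solution
of a Pearson equation on a lattice and on two bi-lattices, and reads off a different property of its Hankel determinants from each.
\end{abstract}

\begin{description}
  \item[2020 Mathematics Subject Classification] 11J72, 11J82, 33D15, 42C05.
  \item[Keywords] Basic hypergeometric series, irrationality, Pearson equation, bi-lattice, Hankel determinants.
\end{description}

\section{Introduction}
For $0<|q|<1$ we write $(a;q)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$ and $(a,b;q)_k=(a;q)_k(b;q)_k$, and so on \cite{GR}.
The $q$-analogue of the Gauss hypergeometric series is Heine's series
\[   {}_2\phi_1(a,b;c;q,z) = \sum_{k=0}^\infty \frac{(a,b;q)_k}{(q,c;q)_k}\, z^k, \qquad |z|<1. \]
Heine \cite{Heine} expanded the quotient
\begin{equation} \label{eq:Heine}
     \frac{{}_2\phi_1(a,bq;cq;q,z)}{{}_2\phi_1(a,b;c;q,z)}
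\end{equation}
in a continued fraction. This is possible because contiguous series, whose parameters differ by powers of $q$, are linked by three-term relations.
Such relations also hold \cite{GIM} for the five-parameter series
\begin{equation} \label{eq:3phi2}
   {}_3\phi_2(a,b,e;c,d;q,z) = \sum_{k=0}^\infty \frac{(a,b,e;q)_k}{(q,c,d;q)_k}\, z^k, \qquad cd=abez,
\end{equation}
which is the $q$-analogue of ${}_3F_2(1)$ and reduces to Heine's series for $d=e=0$.

Suppose that $p=1/q$ is an integer and that the parameters are rational. Much is known about the irrationality of basic hypergeometric series
which have their $q$-shifted factorials in the denominator, by work of Stihl \cite{Stihl}, B\'ezivin \cite{Bez88},
Amou, Katsurada and V\"a\"an\"anen \cite{AKV}, and Matala-aho \cite{Mat}. With such factors in the numerator the results are much more special.
Borwein \cite{Bor} treated $\sum 1/(p^n-x)$ and Zudilin \cite{Zud} treated $\sum z^n/(p^n-x)$, which corresponds to the case $b=q$, $c=aq$ of Heine's series.
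Koizumi and Yokoi \cite{KY} recently constructed a three-parameter family of approximations and applied it to three specializations.
Zudilin \cite[\S 6]{Zud} points out that no general method is available when $q$-shifted factorials occur in the numerator and the parameters are generic.
As far as we know, the irrationality of \eqref{eq:Heine} for general rational $a,b,c,z$ has remained open.
We will settle this question, and the corresponding one for \eqref{eq:3phi2}.

Our starting point is an idea of Smet and Van Assche \cite{SVA}. They observed that a discrete Pearson equation can have solutions on two different lattices,
and that all linear combinations of these solutions, which live on a bi-lattice, obey the same recurrences and differ only in the initial condition.
They used this to produce solutions of discrete Painlev\'e equations. We read it in the other direction: a solution with an \emph{arbitrary} initial condition
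can be written as a weight on a bi-lattice, and we may choose the bi-lattice to suit the valuation that we want to estimate.

In Section 2.1 we regard the terms of \eqref{eq:3phi2} as weights on the lattice $p^{\N}$, where $\N=\{0,1,2,\ldots\}$. Theorem \ref{thm:size} shows that certain Hankel
determinants of these weights are small and different from zero. In Section 2.2 we solve the same Pearson equation on the shifted lattices $aq^{\N}$ and $bq^{\N}$,
where the sums converge as power series in $p$. In Section 2.3 we combine these two lattices and find a large power of $p$ that divides
the determinants (Theorem \ref{thm:p}). A second bi-lattice $cq^{\N}\cup dq^{\N}$ gives the denominators in Section 2.4 (Theorem \ref{thm:poles}).
The three estimates cancel exactly to leading order, and the balance is tipped by the cyclotomic factors of Section 3.1.
The main result is Theorem \ref{thm:main} in Section 3.2. It gives a necessary and sufficient condition for two contiguous values of \eqref{eq:3phi2}
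to be linearly independent, and a measure of linear independence. In Section 3.3 we deduce the irrationality of \eqref{eq:Heine}, of Fine's series
$\sum (a;q)_kz^k/(c;q)_k$, of a universal mock theta function, and of the products $(u_1,u_2;q)_\infty/(v_1,v_2;q)_\infty$ with $u_1u_2=v_1v_2$.

Readers from number theory will recognize several ingredients. Hankel determinants were applied to $q$-series by B\'ezivin \cite{Bez98}, and they are
the tool of \cite{Zud}, which is the closest earlier result. The idea of gaining from their cyclotomic factors is due to Krattenthaler, Rochev, V\"a\"an\"anen
and Zudilin \cite{KRVZ}. Dividing the weight by a polynomial whose degree is proportional to the size of the determinant is taken from Fauzan's work on
$\zeta(5)$ \cite{Fau}; see \cite{Lai,DR} for later work on zeta values. Readers from orthogonal polynomials may find it interesting that a bi-lattice
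remains useful when its weights are formal power series and positivity plays no role.

\section{A basic hypergeometric weight}
\subsection{The lattice $p^{\N}$}
To treat both series at once we take $a,b,c,z,t$ as free parameters and always put
\begin{equation} \label{eq:de}
      q=1/p, \qquad d=abzt, \qquad e=ct,
\end{equation}
so that $cd=abez$. Every series \eqref{eq:3phi2} with non-zero parameters is obtained in this way, and $t=0$ gives Heine's series.
In this subsection the parameters are complex numbers with
\begin{equation} \label{eq:standing}
      |p|>1, \qquad 0<|z|<1, \qquad c,d \notin p^{\N}=\{1,p,p^2,\ldots\}.
\end{equation}
We introduce the functional
\[   L(f) = \sum_{k=0}^\infty w_k f(p^k), \qquad w_k=\frac{(a,b,e;q)_k}{(q,c,d;q)_k}\,z^k . \]
Its weights satisfy the Pearson equation
\begin{equation} \label{eq:Pearson}
     A(p^k)w_{k+1}=B(p^k)w_k,
\end{equation}
where $A(x)=(x-q)(x-c)(x-d)$ and $B(x)=z(x-a)(x-b)(x-e)$. We will apply $L$ to rational functions with poles at the points
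\[   \beta_{2l}=cq^l, \qquad \beta_{2l+1}=dq^l, \qquad l \in \N. \]
Put $\omega_n(x)=(x-\beta_0)\cdots(x-\beta_{n-1})$ and $G_n=L(1/\omega_n)$. The first two of these generalized moments are the numbers that interest us:
\begin{equation} \label{eq:G01}
    G_0={}_3\phi_2(a,b,e;c,d;q,z), \qquad G_1=\frac{{}_3\phi_2(a,b,e;cq,d;q,qz)}{1-c}.
\end{equation}
The others follow from a contiguous relation.

\begin{lemma} \label{lem:rec}
For $n\geq 1$ one has
\begin{equation} \label{eq:rec}
     \delta_n G_{n+1} = \rho_n G_n + (1-zq^{n-1})G_{n-1},
\end{equation}
where $\rho_n=-1+zq^{n-1}(a+b+e-\beta_{n-1}-\beta_n)$ and
\begin{equation} \label{eq:delta}
\begin{aligned}
   \delta_{2l} &= zq^{l-1}(cq^l-a)(cq^l-b)(q^l-t), \\
   \delta_{2l+1} &= q^l(1-aztq^l)(1-bztq^l)(abzq^l-c).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For a rational function $g$ define
\[   \nabla g(x)=A(qx)g(qx)-B(x)g(x). \]
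Take $g=1/(x\omega_{n+1})$. Since $\beta_{m+2}=q\beta_m$ we have $A(qx)g(qx)=q^{1-n}(x-1)/(x\omega_{n-1}(x))$. Hence
$q^{n-1}\nabla g=S/\omega_{n+1}$, with
\[   xS(x)=(x-1)(x-\beta_{n-1})(x-\beta_n)-q^{n-1}B(x). \]
The right hand side vanishes at $x=0$, because $\beta_{n-1}\beta_n=cdq^{n-1}$ and $B(0)=-cd$. So $S$ is a polynomial, and
\[   S(x)=(1-zq^{n-1})(x-\beta_{n-1})(x-\beta_n)+\rho_n(x-\beta_n)-\delta_n . \]
Here $\rho_n$ is found from the coefficient of $x$, and $\delta_n=-S(\beta_n)=q^{n-1}B(\beta_n)/\beta_n$ gives \eqref{eq:delta}. These formulas are polynomial
in the parameters and so remain true if $\beta_n=0$. We have obtained
\begin{equation} \label{eq:nabla}
    q^{n-1}\,\nabla \frac{1}{x\omega_{n+1}} = \frac{1-zq^{n-1}}{\omega_{n-1}}+\frac{\rho_n}{\omega_n}-\frac{\delta_n}{\omega_{n+1}} .
\end{equation}
Let $T_k=w_kB(p^k)g(p^k)$ and $T_{-1}=0$. By \eqref{eq:Pearson}, and because $A(qx)g(qx)$ vanishes at $x=1$, we have
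$w_k\nabla g(p^k)=T_{k-1}-T_k$ for all $k\geq 0$. As $T_k\to 0$, it follows that $L(\nabla g)=0$.
\end{proof}

We will work with the Hankel matrices and determinants
\begin{equation} \label{eq:H}
    M_K=\left( L\left(\frac{x^{i+j}}{\omega_{2K}}\right) \right)_{0\leq i,j<K}, \qquad H_K=\det M_K .
\end{equation}
Here and below the constants in $\mathcal{O}(\cdot)$ may depend on the parameters, but not on $K$.

\begin{theorem} \label{thm:size}
Suppose that $a,b,e\notin p^{\N}$. Then $H_K\neq 0$ for all large $K$,
\[    \log|H_K| = -\tfrac13 K^3\log|p|+\mathcal{O}(K^2), \]
and the entries of $M_K^{-1}$ are at most $\exp(\mathcal{O}(K^2))$ in absolute value.
\end{theorem}

\begin{proof}
We have $\omega_{2K}(p^k)=p^{2Kk}(cq^k,dq^k;q)_K$. After reversing the order of the rows and of the columns, the entries of $M_K$ therefore become
\[    \sum_{k=0}^\infty \xi^k\gamma_k\, q^{k(i+j)}, \qquad \xi=zq^2, \quad \gamma_k=\frac{(a,b,e;q)_k}{(q;q)_k(c,d;q)_{k+K}} . \]
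Put $\gamma=(a,b,e;q)_\infty/(q,c,d;q)_\infty\neq 0$. Uniformly in $K$, the $\gamma_k$ are bounded away from zero and $\gamma_k/\gamma=1+\mathcal{O}(|q|^k)$.
So the product of $|\gamma_k/\gamma|$ over any finite set of indices lies between two positive constants.

The Cauchy--Binet formula gives
\[    H_K=\sum_{k_1>\cdots>k_K\geq 0}\ \prod_{i=1}^K \xi^{k_i}\gamma_{k_i} \prod_{i<j}(q^{k_i}-q^{k_j})^2 . \]
Write $k_i=\lambda_i+K-i$, where $\lambda$ is a partition with at most $K$ parts. The term of the empty partition is
\[    h_K=\prod_{k=0}^{K-1}\xi^k\gamma_k \prod_{0\leq i<j<K}(q^i-q^j)^2 , \]
and $\log|h_K|=-\frac13K^3\log|p|+\mathcal{O}(K^2)$. By the definition of the Schur functions as quotients of alternants \cite[\S I.3]{Mac},
\[    \frac{H_K}{h_K}=\sum_{\lambda} \xi^{|\lambda|}\, s_\lambda(1,q,\ldots,q^{K-1})^2 \prod_{i=1}^K\frac{\gamma_{\lambda_i+K-i}}{\gamma_{K-i}} . \]
The last product is uniformly bounded, and it tends to $1$ for fixed $\lambda$ as $K\to\infty$. Moreover
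$|s_\lambda(1,q,\ldots,q^{K-1})|\leq s_\lambda(1,|q|,|q|^2,\ldots)$. Cauchy's identity \cite[\S I.4]{Mac} states that
\[    \sum_\lambda \xi^{|\lambda|}s_\lambda(1,q,q^2,\ldots)^2=\prod_{i,j\geq 0}\frac{1}{1-\xi q^{i+j}} . \]
Applied to $|\xi|$ and $|q|$ it provides a summable majorant. By dominated convergence $H_K/h_K$ tends to the product on the right, which is not zero.
This proves the first two statements.

A cofactor of $M_K$ has a similar expansion over $k_1>\cdots>k_{K-1}$. In it each of the two Vandermonde determinants is multiplied by
an elementary symmetric function of $q^{k_1},\ldots,q^{k_{K-1}}$, which is at most $2^K$ in absolute value. The same majorant bounds the cofactor by
$|p|^{-K^3/3}\exp(\mathcal{O}(K^2))$, and Cramer's rule gives the last statement.
\end{proof}

\subsection{The shifted lattices $aq^{\N}$ and $bq^{\N}$}
From here until the end of Section 3.1 the letters $p,a,b,c,z,t$ are independent indeterminates, and \eqref{eq:de} remains in force.
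Let $R=\mathbb{Z}[p,a,b,c,z,t]$ and let $F$ be its field of fractions. Let $V$ be the $F$-vector space with basis $1/\omega_n$, $n\geq 1$.
It consists of the rational functions of $x$ that vanish at infinity and have only simple poles, all of them among the $\beta_n$.

We leave the initial condition free. With two more indeterminates $X,Y$ we put $\cG_1=X$, $\cG_2=Y$, and define $\cG_3,\cG_4,\ldots$ by \eqref{eq:rec}
with $n\geq 2$. Let $\cL$ be the linear functional on $V$ with $\cL(1/\omega_n)=\cG_n$. Let $\cM_K$ and $\cH_K$ be given by \eqref{eq:H} with $\cL$ in place of $L$.
Then $\cH_K$ is a homogeneous polynomial of degree $K$ in $X,Y$ over $F$. For a prime element $f$ of $R[X,Y]$ we denote the corresponding valuation by $\ord_f$.

By \eqref{eq:delta} we have $\delta_{2j}\delta_{2j+1}=zq^{8j-1}\Omega_j$, where
\begin{equation} \label{eq:Omega}
    \Omega_j=(c-ap^j)(c-bp^j)(1-tp^j)(p^j-azt)(p^j-bzt)(abz-cp^j), \qquad j\geq 1.
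\end{equation}
The displayed factors, for all $j\geq 1$, are pairwise non-associated primes. By the \emph{parameter degree} of a fraction we mean the
total degree in $a,b,c,z,t$ of its numerator minus that of its denominator.

\begin{lemma} \label{lem:basic}
The determinant $z^{K^2}\cH_K$ belongs to $R[X,Y][1/(p\Omega_1\cdots\Omega_{K-1})]$, and $\cH_K$ has parameter degree at most $18K^2$.
If we substitute complex parameters that satisfy \eqref{eq:standing} and $\delta_n\neq 0$ for $n\geq 2$, and put $(X,Y)=(G_1,G_2)$, then $\cM_K$ becomes $M_K$.
\end{lemma}

\begin{proof}
For $m\leq 2K-2$, Newton's interpolation formula with the nodes $\beta_{2K-1},\beta_{2K-2},\ldots$ gives
\begin{equation} \label{eq:Newton}
    \frac{x^m}{\omega_{2K}}=\sum_{r=0}^m \frac{\eta_{m-r}(\beta_{2K-1},\ldots,\beta_{2K-1-r})}{\omega_{2K-r}},
\end{equation}
where $\eta_s$ is the complete homogeneous symmetric polynomial of degree $s$. This identity also holds when nodes coincide.
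So the entries of $\cM_K$ are combinations of $\cG_2,\ldots,\cG_{2K}$, with coefficients in $R[1/p]$ of parameter degree at most $8K$.
By induction $\delta_2\cdots\delta_{n-1}\cG_n\in R[1/p][X,Y]$, and $\cG_n$ has parameter degree at most $5n$. This gives the first two statements.
The last one follows from \eqref{eq:Newton} and Lemma \ref{lem:rec}.
\end{proof}

The lattice $p^{\N}$ could be used because $A(q)=0$. The zeros of $B$ give other lattices, which run in the opposite direction. On $aq^{\N}$ the Pearson equation
defines weights $v_k$ by
\begin{equation} \label{eq:v}
     v_0=1, \qquad A(aq^{k+1})v_k=B(aq^{k+1})v_{k+1}.
\end{equation}
We regard $F$ as a subfield of the field $\mathbb{Q}(a,b,c,z,t)((p))$ of formal Laurent series and put
\[    L_a(f)=\sum_{k=0}^\infty v_kf(aq^k), \qquad f\in V. \]
The functional $L_b$ on $bq^{\N}$ is obtained by interchanging $a$ and $b$.

\begin{lemma} \label{lem:shifted}
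One has $\ord_p v_k=0$ for all $k$, and $L_a(f)$ converges as a Laurent series in $p$. The sequence $L_a(1/\omega_n)$ satisfies \eqref{eq:rec} for $n\geq 2$, with
initial conditions
\[   L_a(1/\omega_1)\equiv\frac{1}{a-c}, \qquad L_a(1/\omega_2)\equiv\frac{1}{(a-c)(a-d)} \pmod{p}. \]
\end{lemma}

\begin{proof}
Both $A(aq^{k+1})$ and $B(aq^{k+1})$ have order $-3(k+1)$, so $v_k$ has order $0$. If $f$ vanishes at infinity, then $\ord_p f(aq^k)\to\infty$,
which gives the convergence. Let $g=1/(x\omega_{n+1})$ with $n\geq 2$, and put $T_k=v_kB(aq^k)g(aq^k)$. By \eqref{eq:v} we have $v_k\nabla g(aq^k)=T_{k+1}-T_k$.
Now $T_0=0$ since $B(a)=0$, and $T_k\to0$ since $Bg$ vanishes at infinity. Hence $L_a(\nabla g)=0$, and \eqref{eq:nabla} gives the recurrence.
Only the term $k=0$ contributes to the initial conditions modulo $p$.
\end{proof}

\subsection{Combining the two shifted lattices}
The functional $\cL$ was defined by a recurrence only. It turns out to be given by weights on the bi-lattice $aq^{\N}\cup bq^{\N}$, and this
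reveals a divisibility that is hard to see from the recurrence.

\begin{theorem} \label{thm:p}
One has $\cL=\alpha_1L_a+\alpha_2L_b$, where $\alpha_1,\alpha_2$ are linear forms in $X,Y$ whose coefficients are power series in $p$. Furthermore
\[     \ord_p\cH_K\geq \tfrac23K^3-K^2 . \]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:shifted}, the determinant formed by the initial conditions of $L_a$ and $L_b$ is congruent modulo $p$ to
\[    \frac{a-b}{(a-c)(a-d)(b-c)(b-d)}\neq 0 . \]
So we can choose $\alpha_1,\alpha_2$ of the stated form such that $\alpha_1L_a+\alpha_2L_b$ takes the values $X,Y$ on $1/\omega_1,1/\omega_2$.
This functional and $\cL$ satisfy the same recurrence, hence they are equal.

Let $0\leq m\leq 2K-2$. Both $aq^k-cq^l$ and $aq^k-dq^l$ have order $-\max(k,l)$, so the $k$-th term of $L_a(x^m/\omega_{2K})$ has order
\[   -mk+2\sum_{l=0}^{K-1}\max(k,l)=\begin{cases} K^2-K+k^2+k-mk, & k\leq K, \\ (2K-m)k, & k\geq K. \end{cases} \]
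Since $k^2-mk\geq-m^2/4$ and $(2K-m)K\geq K^2-m^2/4$, this is always at least $K^2-K-m^2/4$. The same is true for $L_b$.
Using $(i+j)^2\leq 2i^2+2j^2$, we see that the entry $(i,j)$ of $\cM_K$ has order at least $K^2-K-(i^2+j^2)/2$. Every term in the expansion
of the determinant therefore has order at least
\[    K^3-K^2-\sum_{i=0}^{K-1}i^2\geq\tfrac23K^3-K^2 . \qedhere \]
\end{proof}

\subsection{The bi-lattice of the poles}
Partial fractions turn $\cL$ into a finite sum over a second bi-lattice, namely $\{\beta_n\}=cq^{\N}\cup dq^{\N}$. The Pearson equation
acts on its two halves separately, so a factor of $\Omega_j$ can affect only one of them.

\begin{theorem} \label{thm:poles}
If $1\leq j<K$ and $f$ is one of the six factors of $\Omega_j$, then $\ord_f\cH_K\geq-(K-j)$.
\end{theorem}

\begin{proof}
Let $R_f$ be the ring of elements of $F(X,Y)$ with $\ord_f\geq 0$. The elements $q$, $\beta_m$ and $\beta_m-\beta_{m'}$ ($m\neq m'$) are units of $R_f$.
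There is one index $l\in\{2j,2j+1\}$ with $\ord_f\delta_l=1$, and all other $\delta_m$ with $m\geq 2$ are units.

Put $\nu_m=\cL(1/(x-\beta_m))$. Then $\nu_0=X$ and $\nu_1=X+(d-c)Y$ are in $R_f$. For $m\geq 2$ consider
\[    g(x)=\frac{1}{x(x-c)(x-d)(x-\beta_m)} . \]
The function $xg$ lies in $V$ and is $\mathcal{O}(x^{-3})$ at infinity, so $g$ is a linear combination of the functions $1/(x\omega_{n+1})$ with $n\geq2$.
By \eqref{eq:nabla} we get $\nabla g\in V$ and $\cL(\nabla g)=0$. Explicitly,
\[    \nabla g(x)=\frac{x-1}{qx(x-\beta_{m-2})}-\frac{B(x)}{x(x-c)(x-d)(x-\beta_m)} . \]
The residue at $\beta_m$ is $\delta_m$ times a unit, and the residues at $\beta_{m-2}$, $c$, $d$ are in $R_f$. Hence
\[    \delta_m\nu_m\in R_f\,\nu_{m-2}+R_f . \]
By induction $\ord_f\nu_m\geq-1$ for $m\in\{l,l+2,l+4,\ldots\}$, and $\ord_f\nu_m\geq0$ for all other $m$.

The entries of $\cM_K$ are $\sum_{m<2K}\beta_m^{i+i'}\nu_m/\omega_{2K}'(\beta_m)$, with $0\leq i,i'<K$. So the Cauchy--Binet formula gives
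\[    \cH_K=\sum_{I}\ \prod_{m\in I}\frac{\nu_m}{\omega_{2K}'(\beta_m)}\prod_{\substack{m,m'\in I\\ m<m'}}(\beta_m-\beta_{m'})^2, \]
where $I$ runs over the subsets of $\{0,\ldots,2K-1\}$ with $K$ elements. Exactly $K-j$ of the numbers $l,l+2,\ldots$ are less than $2K$, and the result follows.
\end{proof}

\section{Irrationality}
\subsection{Roots of unity}
Let $\Phi_n$ be the $n$-th cyclotomic polynomial. At a root of unity the recurrence \eqref{eq:rec} has periodic coefficients, and this forces the Hankel matrix to have small rank.

\begin{theorem} \label{thm:cyclo}
If $1\leq n<K/4$, then $\ord_{\Phi_n(p)}\cH_K\geq K-4n$.
\end{theorem}

\begin{proof}
The elements $p$ and $\delta_m$ are units for this valuation. So we can reduce the $\cG_m$ and the identity \eqref{eq:Newton} modulo $\Phi_n(p)$, and we work in the residue field.
There $q^n=1$, so the $\beta_m$ and the coefficients of \eqref{eq:rec} have period $2n$. In particular $\omega_{m+2n}=\omega_m\omega_{2n}$.

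The matrix that takes $(\cG_m,\cG_{m+1})$ to $(\cG_{m+2n},\cG_{m+2n+1})$ is a product of $2n$ transfer matrices of size $2\times2$. Changing $m$ permutes these factors cyclically,
so the trace $\tau$ and the determinant $\sigma$ of the product do not depend on $m$. The Cayley--Hamilton theorem gives
\[    \cG_{m+4n}-\tau\cG_{m+2n}+\sigma\cG_m=0, \qquad m\geq 1. \]
Put $\Psi=1-\tau\omega_{2n}+\sigma\omega_{2n}^2$, a non-zero polynomial of degree at most $4n$. The last relation says that $\cL(\Psi/\omega_m)=0$ for all $m>4n$.
By \eqref{eq:Newton} it follows that $\cL(x^m\Psi/\omega_{2K})=0$ for $m<2K-4n$. The coefficient vectors of the polynomials $x^i\Psi$ with $0\leq i<K-4n$ are
therefore linearly independent vectors in the kernel of the reduced matrix $\cM_K$. If a square matrix over a discrete valuation ring has a reduction of corank $r$,
then its determinant has valuation at least $r$.
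\end{proof}

We now collect the arithmetic information. Let $\kappa_K=\lceil 2K^3/3\rceil-K^2$ and
\begin{equation} \label{eq:P}
    P_K(X,Y)=z^{K^2}\,p^{-\kappa_K}\prod_{j=1}^{K-1}\Omega_j^{K-j}\prod_{n<K/4}\Phi_n(p)^{-(K-4n)}\ \cH_K(X,Y).
\end{equation}
By Lemma \ref{lem:basic} and Theorems \ref{thm:p}, \ref{thm:poles} and \ref{thm:cyclo}, $P_K$ has non-negative order at every prime element of $R[X,Y]$.
This ring has unique factorization, so
\begin{equation} \label{eq:integral}
     P_K\in\mathbb{Z}[p,a,b,c,z,t,X,Y].
\end{equation}
Each $\Omega_j$ has parameter degree $12$, so the parameter degree of $P_K$ is at most $25K^2$.

\subsection{Linear independence of contiguous values}
From now on $\K$ is $\mathbb{Q}$ or an imaginary quadratic field, and $p=1/q$ is an integer of $\K$ with $|p|>1$. Every non-zero integer of $\K$ has absolute value at least $1$.

\begin{theorem} \label{thm:main}
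Let $a,b,c,z,t\in\K$, $d=abzt$ and $e=ct$, with $0<|z|<1$ and $c,d\notin p^{\N}$. The numbers
\[    {}_3\phi_2(a,b,e;c,d;q,z) \qquad\text{and}\qquad {}_3\phi_2(a,b,e;cq,d;q,qz) \]
are linearly independent over $\K$ if and only if
\begin{equation} \label{eq:cond}
     a,b,e\notin p^{\N} \qquad\text{and}\qquad \delta_n\neq0 \text{ for all } n\geq1,
\end{equation}
with $\delta_n$ as in \eqref{eq:delta}. In that case there are constants $C,\mu>0$ such that the numbers \eqref{eq:G01} satisfy
\[    |uG_0+vG_1|\geq C\max(|u|,|v|)^{-\mu} \]
for all integers $u,v$ of $\K$ that are not both zero.
\end{theorem}

When all parameters are non-zero, the condition on $\delta_n$ says that none of $a,b,e$ occurs in the sequence $d,cq,dq,cq^2,dq^2,\ldots$.

\begin{proof}
If $a$, $b$ or $e$ is in $p^{\N}$, then both series terminate and their values are in $\K$. If $\delta_n=0$, then we read \eqref{eq:rec} downwards from the index $n$.
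Since $1-zq^m\neq0$ for $m\geq0$, this shows that $G_0,G_1\in\K G_n$. So \eqref{eq:cond} is necessary.

Now assume \eqref{eq:cond}. We have $(1-z)G_0=\delta_1G_2-\rho_1G_1$ with $\delta_1\neq0$, so it suffices to prove the inequality for the pair $G_1,G_2$.
This pair is not $(0,0)$, because $\cH_K(G_1,G_2)=H_K\neq0$ for large $K$. Let $u,v$ be integers of $\K$, not both zero, and put
\[    N=\max(|u|,|v|), \qquad \varepsilon=|vG_1-uG_2| . \]
Let $(X,Y)=\theta(u,v)$ be the orthogonal projection of $(G_1,G_2)\in\mathbb{C}^2$ on the line through $(u,v)$. Its distance to $(G_1,G_2)$ is at most $\varepsilon$.
All constants below are independent of $u$, $v$ and $K$.

Each factor in \eqref{eq:delta} is non-zero and is either constant or bounded below by a constant times $|q|^l$, so $1/|\delta_n|\leq\exp(\mathcal{O}(n))$.
By \eqref{eq:rec} and \eqref{eq:Newton}, the entries of $\cM_K$ are then linear forms in $X,Y$ with coefficients at most $\exp(\mathcal{O}(K^2))$ in absolute value.
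Together with Lemma \ref{lem:basic} and Theorem \ref{thm:size} this gives, for large $K$,
\[    \cM_K(X,Y)=M_K(I+E), \qquad |E_{ij}|\leq\varepsilon\exp(C_1K^2). \]
Suppose that $K$ is large and that
\begin{equation} \label{eq:small}
     \varepsilon\leq\exp(-(C_1+1)K^2).
\end{equation}
Then $\frac12\leq|\det(I+E)|\leq2$, and $1/|\theta|=\mathcal{O}(N)$. By homogeneity
\[    0<|\cH_K(u,v)|=|\theta|^{-K}|\cH_K(X,Y)|\leq N^K|p|^{-K^3/3}\exp(\mathcal{O}(K^2)). \]

We estimate the other factors of \eqref{eq:P}. First, $0<|\Omega_j|=\mathcal{O}(|p|^{6j})$ and $\sum_{j<K}6j(K-j)=K^3-K$.
Next, $\Phi_n(p)/p^{\varphi(n)}$ is a product of factors $(1-q^m)^{\pm1}$ with distinct $m$, so it is bounded away from zero; here $\varphi$ is Euler's function.
From $\sum_{n\leq x}\varphi(n)=3x^2/\pi^2+\mathcal{O}(x\log x)$ and partial summation we get
\[    \sum_{n<K/4}\varphi(n)(K-4n)=\frac{K^3}{16\pi^2}+\mathcal{O}(K^2\log K). \]
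Let $D\in\N$ be a common denominator of $a,b,c,z,t$. By \eqref{eq:integral}, $D^{25K^2}P_K(u,v)$ is an integer of $\K$, and we have just seen that it is not zero.
Taking logarithms,
\[    0\leq K\log N+\left(-\frac23+1-\frac{1}{16\pi^2}-\frac13\right)K^3\log|p|+\mathcal{O}(K^2\log K). \]
Since $16\pi^2<200$, there is a $K_0$ such that for $K\geq K_0$ the inequality \eqref{eq:small} implies $N\geq|p|^{K^2/200}$.

Choose the smallest $K\geq K_0$ with $|p|^{K^2/200}>N$. Then \eqref{eq:small} is false, and $K^2=\mathcal{O}(1+\log N)$. Hence $\varepsilon\geq CN^{-\mu}$ for suitable $C,\mu>0$.
In particular $\varepsilon\neq0$, which is the linear independence.
\end{proof}

\subsection{Special cases}
The choice $t=0$ gives Heine's series.

\begin{corollary} \label{cor:Heine}
Let $a,b,c\in\K\setminus p^{\N}$ and $z\in\K$ with $0<|z|<1$. Suppose that $cq^l\neq a$, $cq^l\neq b$ and $abzq^l\neq c$ for all $l\in\N$. Then
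${}_2\phi_1(a,b;c;q,z)$ and ${}_2\phi_1(a,b;c;q,qz)$ are linearly independent over $\K$, and in particular they are not zero. The quotient \eqref{eq:Heine} does not belong to $\K$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:cond} holds with $t=0$, and $G_0={}_2\phi_1(a,b;c;q,z)$. We have ${}_2\phi_1(a,b;c;q,qz)=L(1/x)=G_1-cG_2$, so \eqref{eq:rec} with $n=1$ gives
\[   (abz-c)\,{}_2\phi_1(a,b;c;q,qz)=-c(1-z)G_0+z(c-a)(c-b)G_1 . \]
Similarly
\[   \frac{1-b}{1-c}\,{}_2\phi_1(a,bq;cq;q,z)=L\left(\frac{x-b}{x-c}\right)=G_0+(c-b)G_1 . \]
In both formulas the coefficient of $G_1$ is not zero.
\end{proof}

For $b=q$ there is an inhomogeneous relation between $G_0$ and $G_1$, and we obtain the irrationality of a single series with four free parameters.

\begin{corollary} \label{cor:Fine}
Let the parameters be as in Theorem \ref{thm:main}, with $b=q$, $a\neq c$ and $t\neq1$, and assume \eqref{eq:cond}. Then
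\[    \sum_{k=0}^\infty\frac{(a,ct;q)_k}{(c,aztq;q)_k}\,z^k\notin\K . \]
In particular, if $a,c\in\K\setminus p^{\N}$, $z\in\K$, $0<|z|<1$, $a\notin cq^{\N}$ and $c\notin azq^{1+\N}$, then
\begin{equation} \label{eq:Fine}
    \sum_{k=0}^\infty\frac{(a;q)_k}{(c;q)_k}\,z^k\notin\K .
\end{equation}
\end{corollary}

\begin{proof}
The series is $G_0$. Put $T_k=w_k(1-aztq^k)$. With $x=p^k$ we find
\[   \frac{T_k-T_{k+1}}{w_k}=\frac{(x-azt)(x-c)-z(x-a)(x-ct)}{x(x-c)}=1-z+\frac{z(a-c)(1-t)}{x-c}. \]
Summing over $k$ gives $(1-z)G_0+z(a-c)(1-t)G_1=1-azt$. If $G_0$ were in $\K$, then so would be $G_1$, which contradicts Theorem \ref{thm:main}.
The second statement is the case $t=0$.
\end{proof}

The series \eqref{eq:Fine} is the function studied in Fine's book \cite{Fine}. Its case $c=aq$ is Zudilin's theorem \cite[Theorem 1]{Zud}.
Another case is the universal mock theta function of Gordon and McIntosh \cite{GM},
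\[   g_2(x,q)=\sum_{n=0}^\infty\frac{(-q;q)_n\,q^{n(n+1)/2}}{(x,q/x;q)_{n+1}}=\frac{1}{1-x}\sum_{k=0}^\infty\frac{(-x;q)_k}{(qx;q)_k}\left(\frac qx\right)^k . \]
The second equality holds for $|x|>|q|$ by Jackson's transformation \cite[Eq.~(III.4)]{GR}, and the symmetry $g_2(x,q)=g_2(q/x,q)$ covers the other values of $x$.
Hence $g_2(x,q)\notin\K$ for every non-zero $x\in\K$ outside $\pm q^{\mathbb{Z}}$.

The next consequence uses the full ${}_3\phi_2$ series.

\begin{corollary} \label{cor:product}
Let $u_1,u_2,v_1,v_2$ be non-zero elements of $\K\setminus p^{\N}$ with $u_1u_2=v_1v_2$. Then
\[    \frac{(u_1;q)_\infty(u_2;q)_\infty}{(v_1;q)_\infty(v_2;q)_\infty} \]
belongs to $\K$ if and only if $v_1/u_1$ or $v_1/u_2$ is in $q^{\mathbb{Z}}$.
\end{corollary}

\begin{proof}
If one of the two ratios is in $q^{\mathbb{Z}}$, then all but finitely many factors cancel. Suppose that neither is. Multiplying $u_1$ and $v_2$ by the same
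positive power of $q$ preserves the hypotheses and changes the product by a non-zero element of $\K$. So we may assume that $|v_2|<1$. Take
\[    a=qv_1/u_1, \quad b=q, \quad c=qv_1, \quad z=v_2, \quad t=1/u_2, \]
so that $d=q^2$ and $e=qv_1/u_2$. Then $a,e\notin q^{\mathbb{Z}}$, and $c/a=u_1$, $c/b=v_1$, $c/e=u_2$ are not in $p^{\N}$. Hence the hypotheses of
Corollary \ref{cor:Fine} hold, and $G_0\notin\K$. By the $q$-Gauss sum \cite[Eq.~(II.8)]{GR} the product is equal to
\[   {}_2\phi_1\left(\frac{v_1}{u_1},\frac{v_1}{u_2};v_1;q,v_2\right)=1+\frac{v_2(1-v_1/u_1)(1-v_1/u_2)}{(1-q)(1-v_1)}\,G_0, \]
and the coefficient of $G_0$ is not zero.
\end{proof}

\section{Concluding remarks}
In units of $K^3\log|p|$, the lattice $p^{\N}$ contributes $-1/3$ to the logarithm of $|P_K|$, the bi-lattice $aq^{\N}\cup bq^{\N}$ contributes $-2/3$, and the
bi-lattice $cq^{\N}\cup dq^{\N}$ contributes $+1$. Any gain of order $K^3$ at the roots of unity is therefore enough, and we have not tried to make
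Theorem \ref{thm:cyclo} or the exponent $\mu$ sharp. The heights of $a,b,c,z,t$ enter only at order $K^2$, which is why no condition on them is needed.
The induction in Lemma \ref{lem:basic} also shows that $P_K$ has degree $\mathcal{O}(K^3)$ in $p$, with an absolute constant. So the proof extends to rational $p=r/s$
when $\log|s|/\log|r|$ is below a certain absolute constant.

Theorem \ref{thm:main} concerns two contiguous values. It does not show that a single value ${}_2\phi_1(a,b;c;q,z)$ with general rational parameters is irrational.
Nor does it cover the series $\mathcal{F}_p(x,y,z)$ of \cite{Zud} for general $z\neq xy$, or the very-well-poised ${}_8\phi_7$ series. The first two questions lead to Pearson equations with three
independent solutions, for which determinants of multiple orthogonal polynomials would be the natural replacement of $H_K$. We leave these problems open.

\end{document}
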